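\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\E}{\mathbb E}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\nrm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title[Thermal entanglement and classical screening]{Thermal Entanglement and Classical Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

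\begin{document}

\begin{abstract}
In a classical Gibbs state, a region becomes independent of its exterior once the surrounding spins are observed. We prove the analogue for quantum spin systems with finite range interactions, in every dimension and at every positive temperature. A measurement on the shell of width $R$ around a region $A$ leaves $A$ and the exterior in a product state, up to an average error of order $|\partial A|\,e^{-R/\xi}$ in trace norm, where $\xi$ grows linearly with the inverse temperature. We deduce that the entanglement of formation of two regions decays exponentially with their distance, with a prefactor polynomial in the smaller boundary. This is the strong form of the clustering of entanglement conjectured by Kuwahara and Saito. We also show that any number of mutually distant regions are close to a fully separable state.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
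\tableofcontents

\section{Introduction}

Much recent work concerns the properties shared by all quantum Gibbs states, whatever the temperature and the phase. Correlations can have infinite range at low temperature, but they are expected to be classical at large distances. The purpose of this paper is to prove a precise version of this statement: the correlations between a region and its far exterior are carried by a classical variable, which can be measured in between.

Kuwahara and Saito~\cite{KS} conjectured that the entanglement between two regions decays with their distance at every positive temperature. They proved exponential decay for the relative entropy with respect to states with positive partial transpose. Beyond dimension one, their prefactor is exponential in the volume of the regions. They singled out two remaining problems: to replace these states by separable states, and to make the prefactor polynomial. Kuwahara~\cite{K} solved the first problem for small regions and for spin chains. Exact separability is known at high temperature~\cite{BLMT}, and beyond a finite distance for spin chains~\cite{S}.

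A related line of work deals with the conditional mutual information. Its decay was established in~\cite{K,CR,Y} with exponential prefactors. Nishikawa and Kuwahara~\cite{NK} have now obtained a prefactor linear in the boundary, and they report independent proofs by Kim and by Yang. They deduce that the squashed entanglement of arbitrary regions decays exponentially. However, squashed entanglement controls the distance to separable states only up to a power of the dimension of the Hilbert space, and this loss is real. The antisymmetric state on $\mathbb C^d\otimes\mathbb C^d$ has squashed entanglement $O(1/d)$ and stays at distance $1$ from the separable states in trace norm~\cite{CSW,LW}. For two regions of a spin system, $d$ is exponential in the number of sites.

\subsection{Gibbs states and the Markov property}

Let $\Lambda$ be a finite connected graph whose balls of radius $r\geq 1$ contain at most $\kappa\,r^D$ sites, for some integers $\kappa,D\geq1$. We write $\dist$ for the graph distance, and $\partial A$ for the set of sites of $A\subset\Lambda$ that have a neighbor in $A^c$. Each site carries the space $\mathbb C^q$ with $q\geq2$. We consider the Gibbs state
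\begin{equation*}
	\rho = \frac{e^{-\beta H}}{\Tr e^{-\beta H}},\qquad H=\sum_{Z}h_Z,\qquad \max_{x\in\Lambda}\sum_{Z\ni x}\nrm{h_Z}\leq g,
\end{equation*}
where $\beta>0$, the sum runs over sets $Z$ of pairwise adjacent sites, and $h_Z$ is self-adjoint and acts on $Z$. This covers all bounded finite range interactions on a box of $\mathbb Z^D$, by declaring two sites adjacent when they are within the range. The terms $h_Z$ need not commute, and no translation invariance is assumed.

All Hilbert spaces are finite dimensional and logarithms are natural. Marginals are indicated by subscripts. We denote by $S$ the von Neumann entropy, and set $S(X|Z)=S(XZ)-S(Z)$ and
\begin{equation*}
	I(X:Z)=S(X)-S(X|Z),\qquad I(X:Z|Y)=S(X|Y)-S(X|YZ).
\end{equation*}
The set $\Sep$ of separable states is the convex hull of the product states. The entanglement of formation $E_F(\rho_{XZ})$ is the minimum of the average entropy of $X$ over the decompositions of $\rho_{XZ}$ into pure states. It vanishes on $\Sep$ and decreases under local channels. It is an upper bound for the relative entropy of entanglement, the entanglement cost and the squashed entanglement.

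We will use the following three results. The first one is the only place where the Gibbs form of $\rho$ enters.

\begin{prop}[Theorem~1, \cite{NK}]\label{prop:markov}
	Let $\xi_0=24\,\kappa\,q^{\kappa}(1+\beta g)/\pi$. For every partition $\Lambda=A\sqcup B\sqcup C$, the Gibbs state satisfies
	\begin{equation*}
		I(A:C|B)\leq \xi_0\,\min(|\partial A|,|\partial C|)\,e^{-\dist(A,C)/\xi_0}.
	\end{equation*}
\end{prop}

In~\cite{NK}, distances and boundaries are those of the interaction graph, which is a subgraph of $\Lambda$, and the constant in front is $4\kappa q^\kappa\beta g\leq\xi_0$. The form above is therefore slightly weaker than theirs.

\begin{prop}[\cite{FR}]\label{prop:recovery}
	For every state $\sigma$ on $XYZ$, there is a channel $\cR$ from $Y$ to $XY$ such that $\nrm{\cR(\sigma_{YZ})-\sigma}_1\leq 2\sqrt{I(X:Z|Y)}$.
\end{prop}

\begin{prop}[\cite{W}]\label{prop:continuity}
	There is a numerical constant $c$ such that, for any two states $\sigma$ and $\sigma'$ on $XZ$,
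	\begin{equation*}
		|S(X|Z)_\sigma-S(X|Z)_{\sigma'}|+|E_F(\sigma)-E_F(\sigma')|\leq c\,\nrm{\sigma-\sigma'}_1^{1/4}\log(2\dim X).
	\end{equation*}
\end{prop}

\subsection{The screening bound}

A measurement on $B$ is a finite family of positive operators $(M_y)$ on $B$ with sum $1$. If $\Lambda=A\sqcup B\sqcup C$, it produces a classical outcome $Y$ with law $p_y=\Tr(M_y\,\rho)$, and conditional states
\begin{equation*}
	\rho^y_{AC}=p_y^{-1}\Tr_B(M_y\,\rho).
\end{equation*}
Our main result is the following.

\begin{thm}\label{thm:screening}
	There is a constant $c_*$, depending only on $q$, $\kappa$ and $D$, such that the following holds with $\xi=c_*(1+\beta g)$ and $K=\xi^{2D+1}$. Let $A\subset\Lambda$, let $R\geq1$ be an integer, and define
	\begin{equation*}
		B=\{x: 0<\dist(x,A)<R\},\qquad C=\{x:\dist(x,A)\geq R\}.
	\end{equation*}
	Then there exists a measurement on $B$ such that
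	\begin{align}\label{eq:screening}
		\sum_y p_y\nrm{\rho^y_{AC}-\rho^y_A\otimes\rho^y_C}_1&\leq K\,|\partial A|\,e^{-R/\xi},
		\\\label{eq:screening_entropy}
		I(A:C|Y)=\sum_y p_y\,I(A:C)_{\rho^y}&\leq K\,|\partial A|^2\,e^{-R/\xi}.
	\end{align}
\end{thm}

\begin{remark}
	The bounds do not depend on the volumes of $A$, $C$ or $\Lambda$. A shell of width of order $\xi\log(\xi\,|\partial A|/\eps)$ achieves the error $\eps$. This holds at critical points and in ordered phases, where $\rho_{AC}$ itself can be far from a product.
\end{remark}

Inequality~\eqref{eq:screening_entropy} has the same form as Proposition~\ref{prop:markov}, with the quantum system $B$ replaced by a classical variable. When $I(A:C|B)$ vanishes exactly, as it does for commuting interactions~\cite{BP}, such a variable is provided by the structure theorem of Hayden, Jozsa, Petz and Winter~\cite{HJPW}. That theorem is not stable uniformly in the dimension~\cite{CSW}, so we have to proceed differently.

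The proof has two steps. We first iterate recovery channels on both sides of the shell, as was done in~\cite{LW} on one side and in~\cite{Wilde} on several. This produces many copies of an inner layer and of an outer layer, with little mutual information between the two groups. Proposition~\ref{prop:separability} shows that the two layers are then almost separable, with a loss polynomial in the number of spins. In the second step, we let the components of a separable decomposition evolve under the recovery channels until their label can be read from the shell.

Let us comment on the relation with the very recent preprint~\cite{CEMI}, which proves that the conditional entanglement of mutual information is faithful in trace norm independently of the dimension. That result could replace Proposition~\ref{prop:separability} in the first step, and would improve our numerical exponents. Together with Proposition~\ref{prop:markov}, it also gives another route to Inequality~\eqref{eq:sep} below, which does not seem to have been observed. It does not by itself provide a measurement on the shell. The proof given here is independent of~\cite{CEMI}.

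\subsection{Application: clustering of entanglement}

\subsubsection{Two regions} The next theorem solves both problems of~\cite{KS} for finite range interactions. The constants $K$ and $\xi$ are those of Theorem~\ref{thm:screening}.

\begin{thm}\label{thm:clustering}
	Let $A,C\subset\Lambda$ be any two regions at distance $R\geq1$, and let $s=\min(|\partial A|,|\partial C|)$. Then
	\begin{align}\label{eq:sep}
		\min_{\sigma\in\Sep}\nrm{\rho_{AC}-\sigma}_1&\leq K\,s\,e^{-R/\xi},
		\\\label{eq:formation}
		E_F(\rho_{AC})&\leq K\,s^2\,e^{-R/\xi}.
	\end{align}
	In particular, the relative entropy of entanglement and the entanglement cost also satisfy~\eqref{eq:formation}.
\end{thm}

For comparison, the bound on $E_F$ obtained in~\cite{K} in dimension $D\geq2$ is
\begin{equation*}
	q^{|A|+|C|}\,\exp\Big(-\frac{c\,R}{\beta^{D+1}\log R}+c'\log R\Big),
\end{equation*}
which is small only when the distance exceeds the volume of the regions. Inequality~\eqref{eq:formation} only needs a distance logarithmic in the boundary. For two intervals of a chain, it also improves the bound $\exp(c'\beta\log\beta-cR/\beta^2)$ of~\cite{K}, both in the prefactor and in the length scale.

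\begin{remark}
	We do not claim exact separability, and our measurement is not explicit. Also, since~\eqref{eq:formation} is quadratic in $s$, it does not bound the entanglement of formation per unit area when $s\to\infty$ at fixed $R$.
\end{remark}

\subsubsection{Several regions} Separability across every bipartition does not imply full separability. However, the measurement of Theorem~\ref{thm:screening} is local, so it can be performed around several regions at once.

\begin{thm}\label{thm:multipartite}
	Let $A_1,\dots,A_m\subset\Lambda$ be at mutual distances at least $2R$. Perform the measurement of Theorem~\ref{thm:screening} around each of them, and let $p$ be the joint law of the outcomes $y=(y_1,\dots,y_m)$. Then
	\begin{equation*}
		\Big\|\rho_{A_1\dots A_m}-\sum_{y}p(y)\,\rho^{y_1}_{A_1}\otimes\dots\otimes\rho^{y_m}_{A_m}\Big\|_1\leq K\,e^{-R/\xi}\sum_{i=1}^m|\partial A_i|.
	\end{equation*}
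\end{thm}

Each factor depends only on the outcome observed around the corresponding region. For $m=2$, it follows that, up to the same error, $\nrm{\rho_{A_1A_2}-\rho_{A_1}\otimes\rho_{A_2}}_1$ is at most the $\ell^1$ distance between $p$ and the product of its marginals. Thus correlations between distant regions cannot be hidden from separate measurements on their neighborhoods.

\section{Proof of the separability bound}\label{sec:separability}

In this section, $A$ and $C$ are arbitrary quantum systems and $c$ denotes numerical constants. A state on $k$ copies of a system is called symmetric if it is invariant under permutations of the copies. If $\alpha$ is a state, we write $\alpha(X)=\Tr(\alpha X)$.

\begin{prop}\label{prop:separability}
	Let $\omega$ be a state on $A^kC^k$ which is invariant under the permutations of the copies of $A$, and also under those of the copies of $C$. Let $n\geq1$ be an integer such that $\log\dim A\leq n$ and $I(A^k:C^k)_\omega\leq n$. Then the marginal of $\omega$ on one copy of $A$ and one copy of $C$ satisfies
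	\begin{equation*}
		\min_{\sigma\in\Sep}\nrm{\omega_{AC}-\sigma}_1\leq c\,\big(n^{12}/k\big)^{1/35}.
	\end{equation*}
\end{prop}

By the minimax theorem, the left-hand side is the maximum of $2\,(\omega_{AC}(W)-h)$ over the operators $1\leq W\leq 2$ on $AC$, where $h=\max_{\sigma\in\Sep}\sigma(W)$. We fix such an operator $W$ for the rest of the section. Let $W_t$ be its copy acting on the $t$-th copies of $A$ and $C$, and let $W_T=\prod_{t\in T}W_t$. For $p\leq k$, define
\begin{equation*}
	\mu_p(k)=\max_{\alpha,\gamma}\ (\alpha\otimes\gamma)(W_1\cdots W_p),
\end{equation*}
where $\alpha$ and $\gamma$ are symmetric states on $A^k$ and $C^k$. This quantity is nondecreasing in $p$ and nonincreasing in $k$. It satisfies $1\leq\mu_p(k)\leq2^p$ and $\mu_1(k)\leq h$.

\subsection{The case of independent copies}

We first explain the strategy. If $\alpha$ and $\gamma$ are mixtures of tensor powers, then $(\alpha\otimes\gamma)(W_1\cdots W_p)\leq h^p$. By Markov's inequality, the average of the $W_t$ then exceeds $h+\eps$ with probability of order $e^{-c\eps p}$. Now take for $\alpha$ and $\gamma$ the marginals of $\omega$. The relative entropy of $\omega$ with respect to $\alpha\otimes\gamma$ is at most $n$, so this event remains unlikely under $\omega$ when $\eps p\gg n$.

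The quantum de Finetti theorem~\cite{CKMR} cannot justify this computation, because it needs $k$ larger than the dimension and gives an additive error. We will instead compare $\mu_{2p}$ with $\mu_p^2$, with a relative error and with $k$ polynomial in $n$ and $p$.

\subsection{The general case}

We will use the following observation. If $\alpha$ is symmetric, $P$ is a positive definite operator on some of the copies and $Q$ acts on the other ones, then
\begin{equation}\label{eq:conditioning}
	\alpha(P\otimes Q)=\alpha(P)\,\alpha'(Q),
\end{equation}
where $\alpha'$ is a symmetric state on the copies on which $P$ does not act.

\begin{lem}\label{lem:doubling}
	Let $p,b\geq1$ be integers, and set $L=18\,b\,p^2$, $m=b^9(nL)^3$ and $\ell=(m+2)L$. Then for every $k\geq2p$,
	\begin{equation*}
		\mu_{2p}(k+\ell)\leq\mu_p(k)^2+\frac{60}{\sqrt b}\,\mu_{2p}(k).
	\end{equation*}
\end{lem}

\begin{proof}
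Let $\alpha$ and $\gamma$ be symmetric states on $k+\ell$ copies. By density, we may assume that they are invertible. We write
\begin{equation*}
	\av{X}=(\alpha\otimes\gamma)(X),\qquad \nrm{X}_*=\av{X^*X}^{1/2},\qquad \mu=\mu_{2p}(k).
\end{equation*}
The quantity to estimate is $w=\av{W_1\cdots W_{2p}}$, and we know that $w\leq\mu$.

Group the first $\ell$ copies into blocks $\bA_1,\dots,\bA_{m+2}$ and $\bC_1,\dots,\bC_{m+2}$ of length $L$. We denote by $\alpha_\bA$ and $\gamma_\bC$ the marginals on one block. On a pair of blocks $\bA\bC$, define
\begin{equation*}
	F=\E\,W_T,\qquad N=\Tr_\bC(\gamma_\bC\,F^2),
\end{equation*}
where $T$ is a uniformly random subset of $\{1,\dots,L\}$ with $p$ elements. Let $F_{rs}$ be the copy of $F$ acting on $\bA_r\bC_s$.

\medskip\noindent\emph{Step 1. Moments of $F$ and $N$.} For any set $U\subset\{1,\dots,L\}$ and any $z\geq0$,
\begin{equation}\label{eq:overlap}
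	\E\,(1+z)^{|T\cap U|}=\sum_{U'\subset U}z^{|U'|}\,\mathbb P(U'\subset T)\leq e^{z\,p\,|U|/L}.
\end{equation}
By symmetry, $\av{F_{rs}F_{r's'}}=w$ whenever $r\neq r'$ and $s\neq s'$. Moreover $W_TW_{T'}\leq2^{|T\cap T'|}\,W_{T\cup T'}$ and $\av{W_{T\cup T'}}\leq w$, so~\eqref{eq:overlap} gives $\av{F_{rs}^2}\leq e^{1/(18b)}w$. Hence $\nrm{F_{rs}-F_{r's'}}_*^2\leq2\mu/(9b)$ when $r\neq r'$ and $s\neq s'$. Comparing with $F_{33}$, we obtain for all $r,s\in\{1,2\}$
\begin{equation}\label{eq:agreement}
	\nrm{F_{rs}}_*^2=\alpha(N)\leq2\mu,\qquad\nrm{F_{rs}-F_{11}}_*\leq\sqrt{\mu/b}.
\end{equation}

We claim that
\begin{equation}\label{eq:N_moment}
	\alpha(N^2)\leq3\mu^2.
\end{equation}
Introduce a second family of copies of $C$, also in the state $\gamma$, and let $W'_t$ act on the $t$-th copy of $A$ and on the $t$-th system of this family. With four independent sets $T_i$,
\begin{equation*}
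	\alpha(N^2)=\E\,(\alpha\otimes\gamma\otimes\gamma)\big(W_{T_1}W_{T_2}W'_{T_3}W'_{T_4}\big).
\end{equation*}
The operator in this formula is a tensor product over $t$. Let $J=4p-|T_1\cup\dots\cup T_4|$. The indices belonging to at least two of the sets carry at most $2J$ factors in total, so they contribute an operator of norm at most $4^J$. The other indices contribute a positive operator $W_UW'_V$, where $U$ and $V$ are disjoint and have at most $2p$ elements. The modulus of the expectation is therefore at most
\begin{equation*}
	4^J(\alpha\otimes\gamma\otimes\gamma)(W_UW'_V)\leq4^J\mu^2,
\end{equation*}
where we applied~\eqref{eq:conditioning} to the partial expectations of $W_U$ and $W'_V$ in $\gamma$. Finally, $J=\sum_{i}|T_i\cap(T_1\cup\dots\cup T_{i-1})|$, so three applications of~\eqref{eq:overlap} give $\E\,4^J\leq e^{18p^2/L}\leq3$. This proves~\eqref{eq:N_moment}.

\medskip\noindent\emph{Step 2. The operator $F$ almost commutes with $\gamma_\bC$.} Diagonalize $\alpha_\bA=\sum_i\alpha_i\proj{i}$ and $\gamma_\bC=\sum_u\gamma_u\proj{u}$, and write $F=\sum_{u,v}F^{uv}\otimes|u\rangle\langle v|$. Let $F^\flat$ be the part of this sum where $1/b\leq\gamma_u/\gamma_v\leq b$, and let $F^\sharp=F-F^\flat$. Both operators are self-adjoint. We claim that
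\begin{equation}\label{eq:sharp}
	\|F^\flat_{11}\|_*\leq\sqrt{2\mu},\qquad\|F^\sharp_{11}\|_*\leq5\sqrt{\mu/b}.
\end{equation}

For $x=(i,j,u,v)$, let $E_x=|i\rangle\langle j|\otimes|u\rangle\langle v|$, acting on $\bA_1\bC_1$. The operators $E_x/\sqrt{\alpha_j\gamma_v}$ are orthonormal for $\nrm{\cdot}_*$, which gives the first inequality in~\eqref{eq:sharp}. For $r,s\in\{1,2\}$, consider the coefficients
\begin{equation*}
	f_{rs}(x)=\av{E_x^*F_{rs}}/\sqrt{\alpha_j\gamma_v}.
\end{equation*}
By Bessel's inequality and~\eqref{eq:agreement}, we have $\nrm{f_{rs}}_{\ell^2}^2\leq2\mu$ and $\nrm{f_{rs}-f_{11}}_{\ell^2}\leq\sqrt{\mu/b}$.

If $X$ acts on $\bA_1$, then $\alpha(X\,|j\rangle\langle i|)=(\alpha_i/\alpha_j)\,\alpha(|j\rangle\langle i|\,X)$. If $X$ acts on $\bA_2$, the same identity holds without the factor $\alpha_i/\alpha_j$. The analogous identities hold for $\gamma$. Writing $\bar x=(j,i,v,u)$ and using that $F$ is self-adjoint, we deduce that
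\begin{equation*}
	|f_{rs}(\bar x)|^2=\theta_{rs}(x)\,|f_{rs}(x)|^2,\qquad\theta_{rs}(x)=\Big(\frac{\alpha_i}{\alpha_j}\Big)^{3-2r}\Big(\frac{\gamma_u}{\gamma_v}\Big)^{3-2s}.
\end{equation*}
Consequently, on the set where $\theta_{rs}\geq b$, the $\ell^2$ norm of $f_{rs}$ is at most $\sqrt{2\mu/b}$, and that of $f_{11}$ is at most $(1+\sqrt2)\sqrt{\mu/b}$. All four choices of signs occur in the exponents, so every $x$ with $\gamma_u/\gamma_v\notin[1/b,b]$ belongs to one of these four sets. Since $\|F^\sharp_{11}\|_*^2$ is the sum of $|f_{11}(x)|^2$ over these $x$, this proves~\eqref{eq:sharp}.

\medskip\noindent\emph{Step 3. Decorrelation of two blocks.} This step is the conditioning argument of~\cite{RT,BH}. We measure the blocks $\bA_3,\bA_4,\dots$ one after the other. Given the previous outcomes $y$, the conditional state $\alpha^y$ is symmetric in the unmeasured copies. Let
\begin{equation*}
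	\Delta(y)=\max_{G,G'}\big|\alpha^y(G\otimes G')-\alpha^y(G)\,\alpha^y(G')\big|,
\end{equation*}
where $G$ and $G'$ are self-adjoint contractions acting on two distinct unmeasured blocks. The maximum is attained with $G'^2=1$, and we measure this observable $G'$ on the next block. The average entropy of $\bA_1$ then decreases by the mutual information between $\bA_1$ and the new outcome, which is at least $\Delta(y)^2/2$ by Pinsker's inequality. This entropy lies in $[0,nL]$. Hence, after some number of measurements smaller than $m$, we have $\E\,\Delta(y)^2\leq2nL/m$.

Stop at this stage, and define the state $\tilde\alpha=\E\,\alpha^y_\bA\otimes\alpha^y_\bA$ on $\bA_1\bA_2$. Both of its marginals are equal to $\alpha_\bA$, and for all self-adjoint $G$ and $G'$,
\begin{equation}\label{eq:decorrelation}
	|\alpha(G\otimes G')-\tilde\alpha(G\otimes G')|\leq\sqrt{2nL/m}\,\nrm{G}\nrm{G'}.
\end{equation}
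Moreover, with $P_y=\Tr_\bA(\alpha^y_\bA F)\geq1$, Identity~\eqref{eq:conditioning} applied to $\gamma$ gives
\begin{equation}\label{eq:product_term}
	(\tilde\alpha\otimes\gamma)(F_{11}F_{22})=\E\,\gamma(P_y\otimes P_y)\leq\mu_p(k)^2,
\end{equation}
because all the conditional states involved are symmetric on at least $k$ copies. Since $w=(\alpha\otimes\gamma)(F_{11}F_{22})$, it remains to bound the error made when replacing $\alpha$ by $\tilde\alpha$.

\medskip\noindent\emph{Step 4. Reduction to product observables.} Let $\varphi$ be either $\tilde\alpha$ or the marginal of $\alpha$ on $\bA_1\bA_2$. By the Cauchy--Schwarz inequality and~\eqref{eq:sharp},
\begin{equation}\label{eq:error_1}
	\big|(\varphi\otimes\gamma)(F_{11}F_{22}-F^\flat_{11}F^\flat_{22})\big|\leq15\,\mu/\sqrt b.
\end{equation}

Consider the real vector space of self-adjoint operators on $\bC$ whose entries vanish unless $1/b\leq\gamma_u/\gamma_v\leq b$, with the scalar product $\frac12\gamma_\bC(ee'+e'e)$. On this space, the bilinear form $\gamma(e\otimes e')$, evaluated on two distinct blocks, is real and symmetric and has norm at most $1$. Let $(e_j)$ be an orthonormal basis which diagonalizes it, with eigenvalues $\lambda_j\in[-1,1]$. We can write $F^\flat=\sum_jZ_j\otimes e_j$ with self-adjoint operators $Z_j$ on $\bA$. Then
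\begin{equation*}
	(\varphi\otimes\gamma)(F^\flat_{11}F^\flat_{22})=\sum_j\lambda_j\,\varphi(Z_j\otimes Z_j).
\end{equation*}
Since $N=\sum_{u,v}\gamma_v\,(F^{uv})^*F^{uv}$, we also have
\begin{equation*}
	\sum_jZ_j^2=\sum_{1/b\,\leq\,\gamma_u/\gamma_v\,\leq\,b}\frac{\gamma_u+\gamma_v}{2}\,(F^{uv})^*F^{uv}\leq b\,N.
\end{equation*}

Let $\Pi$ be the spectral projection of $N$ on $[0,b^3\mu]$, and set $\Pi'=1-\Pi$ and $\tilde Z_j=\Pi Z_j\Pi$. By~\eqref{eq:agreement} and~\eqref{eq:N_moment},
\begin{equation*}
	\sum_j\nrm{Z_j}_*^2\leq2b\mu,\qquad\sum_j\nrm{Z_j\Pi}_*^2\leq2b\mu,\qquad\sum_j\nrm{Z_j\Pi'}_*^2\leq b\,\alpha(N\Pi')\leq\frac{3\mu}{b^2}.
\end{equation*}
Omitting the index $j$, we decompose
\begin{equation*}
	Z\otimes Z-\tilde Z\otimes\tilde Z=Z\otimes Z\Pi'+\Pi'Z\otimes Z\Pi+\Pi Z\Pi'\otimes Z\Pi+\tilde Z\otimes\Pi'Z\Pi.
\end{equation*}
For the first two terms we use $|\varphi(X\otimes X')|\leq\nrm{X^*}_*\nrm{X'}_*$, and for the last two we use $|\varphi(X\otimes X')|\leq\nrm{X}_*\nrm{X'^*}_*$. Each term is thus bounded by $\nrm{Z\Pi'}_*$ times $\nrm{Z}_*$ or $\nrm{Z\Pi}_*$. Summing over $j$ yields
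\begin{equation}\label{eq:error_2}
	\Big|\sum_j\lambda_j\,\varphi(Z_j\otimes Z_j-\tilde Z_j\otimes\tilde Z_j)\Big|\leq4\sqrt6\,\mu/\sqrt b\leq10\,\mu/\sqrt b.
\end{equation}

Finally, let $(\zeta_j)$ be independent standard Gaussian variables, and define $G=\sum_j\zeta_j\tilde Z_j$ and $G'=\sum_j\lambda_j\zeta_j\tilde Z_j$. Then $\E\,G\otimes G'=\sum_j\lambda_j\,\tilde Z_j\otimes\tilde Z_j$. Since $\sum_j\tilde Z_j^2\leq b^4\mu$, the tail bound for matrix Gaussian series~\cite[Theorem~4.1]{T} gives $\mathbb P(\nrm{G}\geq t)\leq2\,e^{nL}e^{-t^2/(2b^4\mu)}$. Hence
\begin{equation*}
	\E\nrm{G}^2\leq2\,(1+\log2+nL)\,b^4\mu\leq4\,nL\,b^4\mu,
\end{equation*}
and the same holds for $G'$. By~\eqref{eq:decorrelation} and the choice of $m$,
\begin{equation}\label{eq:error_3}
	\Big|\sum_j\lambda_j\,(\alpha-\tilde\alpha)(\tilde Z_j\otimes\tilde Z_j)\Big|\leq4\,nL\,b^4\mu\,\sqrt{2nL/m}\leq6\,\mu/\sqrt b.
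\end{equation}
We now add~\eqref{eq:product_term}, \eqref{eq:error_3}, and the errors~\eqref{eq:error_1} and~\eqref{eq:error_2} for both choices of $\varphi$. This gives $w\leq\mu_p(k)^2+56\,\mu/\sqrt b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separability}]
Let $b\geq120^2$ be an integer, so that $\eta=60/\sqrt b\leq1/2$. Applying Lemma~\ref{lem:doubling} $2p+1$ times, we get for every $k'\geq2p$
\begin{equation*}
	\mu_{2p}\big(k'+(2p+1)\ell\big)\leq\frac{\mu_p(k')^2}{1-\eta}+\eta^{2p+1}4^p\leq(1+3\eta)\,\mu_p(k')^2.
\end{equation*}
Here $\ell\leq c\,b^{13}n^3p^8$. Starting from $\mu_1\leq h$, it follows by induction that if $p$ is a power of $2$ and $k\geq c\,b^{13}n^3p^9$, then
\begin{equation*}
	\mu_p(k)\leq(1+3\eta)^{p-1}h^p\leq h_\eta^p,\qquad\text{where }h_\eta=(1+3\eta)\,h.
\end{equation*}

Let $\alpha$ and $\gamma$ be the marginals of $\omega$ on $A^k$ and $C^k$, and let $\overline W=\frac1k\sum_tW_t$. We expand $\overline W^p$ as an average over $p$ independent indices. The $(i+1)$-th index repeats an earlier one with probability at most $i/k$, and each repetition costs a factor at most $2$. Since $k\geq p^2$,
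\begin{equation*}
	(\alpha\otimes\gamma)(\overline W^p)\leq\mu_p(k)\prod_{i<p}\Big(1+\frac ik\Big)\leq2\,h_\eta^p.
\end{equation*}
Let $\Phi=p\log\max(1,\overline W/h_\eta)$. Then $(\alpha\otimes\gamma)(e^\Phi)\leq3$, and $\Phi\geq\frac p2\,(\overline W-h_\eta)$ because $\overline W\leq2$. The relative entropy of $\omega$ with respect to $\alpha\otimes\gamma$ is at most $n$, and it decreases when $\overline W$ is measured. The classical entropy inequality therefore gives
\begin{equation*}
	\omega(\Phi)\leq n+\log\,(\alpha\otimes\gamma)(e^\Phi)\leq3n.
\end{equation*}
Since $\omega(\overline W)=\omega_{AC}(W)$, we obtain $\omega_{AC}(W)-h\leq6\eta+6n/p$.

Choose for $p$ the power of $2$ in $[n\sqrt b,2n\sqrt b)$. We have proved that $\omega_{AC}(W)-h\leq366/\sqrt b$ as soon as $k\geq c\,n^{12}b^{35/2}$, uniformly in $W$. The result follows by taking the largest such integer $b$. If there is none with $b\geq120^2$, the claim is trivial after increasing the constant.
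\end{proof}

\section{Construction of the measurement}

\subsection{Approximate Markov chains}

We first work with an abstract chain of six systems. Subscripts on $\rho$ list the systems which are kept.

\begin{prop}\label{prop:chain}
	Let $\rho$ be a state on $X_0X_1\dots X_5$, let $\delta>0$ and let $n\geq1$ be an integer. Assume that $\log\dim(X_1X_2X_3X_4)\leq n$ and that
	\begin{equation*}
		I(X_0\dots X_{i-1}:X_{i+1}\dots X_5\,|\,X_i)\leq\delta\qquad\text{for }i=1,\dots,4.
	\end{equation*}
	Then there is a measurement on $X_1X_4$ such that, for a numerical constant $c$,
	\begin{equation*}
		\sum_yp_y\nrm{\rho^y_{05}-\rho^y_0\otimes\rho^y_5}_1\leq c\,n^{1/3}\delta^{1/72}.
	\end{equation*}
\end{prop}

\begin{proof}
We may assume that $\delta\leq1$. Proposition~\ref{prop:recovery} provides channels $\cR_i$ from $X_i$ to $X_0\dots X_i$ for $i=1,2$, and from $X_i$ to $X_i\dots X_5$ for $i=3,4$. Each of them rebuilds $\rho$ from the corresponding marginal with error at most $2\sqrt\delta$ in trace norm.

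\medskip\noindent\emph{Step 1. The state $\rho_{14}$ is almost separable.} Start from $\rho_{23}$. Apply $\cR_2$, discard $X_0$ and put aside the new copy of $X_1$. Repeat this $k$ times, always acting on the current system $X_2$. Do the same with $\cR_3$, which produces $k$ copies of $X_4$.

Each application of one of these channels changes $\rho_{23}$ by at most $2\sqrt\delta$. By contractivity of the trace norm, the joint state of the $s$-th copy of $X_1$ and the $t$-th copy of $X_4$ is within $2(s+t)\sqrt\delta\leq4k\sqrt\delta$ of $\rho_{14}$. Now discard $X_2X_3$ and apply independent uniform permutations to the two groups of copies. The resulting state $\omega$ is obtained from $\rho_{23}$ by a product of two local channels, so
\begin{equation*}
	I(X_1^k:X_4^k)_\omega\leq I(X_2:X_3)_\rho\leq n.
\end{equation*}
By Proposition~\ref{prop:separability}, there is a separable state $\sigma=\sum_yr_y\,\sigma^y_1\otimes\sigma^y_4$ such that
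\begin{equation*}
	\eps_1:=\nrm{\rho_{14}-\sigma}_1\leq c\,(n^{12}/k)^{1/35}+4k\sqrt\delta.
\end{equation*}
Taking $k=\lceil n^{1/3}\delta^{-35/72}\rceil$ gives $\eps_1\leq c\,n^{1/3}\delta^{1/72}$.

\medskip\noindent\emph{Step 2. Reading the label.} Let $\cR=\cR_1\otimes\cR_4$ and $\Psi=\Tr_{X_0X_5}\circ\,\cR$. Then $\nrm{\cR(\rho_{14})-\rho_{0145}}_1\leq4\sqrt\delta$, and so $\nrm{\Psi(\rho_{14})-\rho_{14}}_1\leq4\sqrt\delta$. Store the label $y$ in a classical register $Y$, and define for $t\geq0$
\begin{equation*}
	\theta_t=\sum_yr_y\,\proj{y}\otimes\Psi^t(\sigma^y_1\otimes\sigma^y_4).
\end{equation*}
The numbers $I_t=I(Y:X_1X_4)_{\theta_t}$ belong to $[0,n]$. Hence, for every integer $T\geq1$, there is $t<T$ such that $I_t-I_{t+1}\leq n/T$.

Let $\tau=\cR(\theta_t)$, which is a state on $YX_0X_1X_4X_5$. It has three properties. First, since $\cR$ and $\Psi$ are products of local channels,
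\begin{equation*}
	\tau_{Y05}=\sum_yr_y\,\proj{y}\otimes\tau^y_0\otimes\tau^y_5
\end{equation*}
for some states $\tau^y_0$ and $\tau^y_5$. Second, $\nrm{\tau_{0145}-\rho_{0145}}_1\leq\eps_1+4T\sqrt\delta$. Third, the marginal of $\tau$ on $YX_1X_4$ is $\theta_{t+1}$, so data processing gives
\begin{equation*}
	I(Y:X_0X_5\,|\,X_1X_4)_\tau=I(Y:X_0X_1X_4X_5)_\tau-I_{t+1}\leq I_t-I_{t+1}\leq n/T.
\end{equation*}

By Proposition~\ref{prop:recovery}, a channel from $X_1X_4$ to $YX_1X_4$ rebuilds $\tau$ from $\tau_{0145}$ with error at most $2\sqrt{n/T}$. Discard the output $X_1X_4$ of this channel and dephase $Y$. What remains is a measurement on $X_1X_4$. Performing it on $\rho$ instead of $\tau$, we obtain
\begin{equation*}
	\Big\|\sum_yp_y\,\proj{y}\otimes\rho^y_{05}-\tau_{Y05}\Big\|_1\leq\eps_2:=\eps_1+4T\sqrt\delta+2\sqrt{n/T}.
\end{equation*}
In particular $\sum_y|p_y-r_y|\leq\eps_2$, and therefore $\sum_yp_y\nrm{\rho^y_{05}-\tau^y_0\otimes\tau^y_5}_1\leq2\eps_2$. The distance from a state to the product of its marginals is at most three times its distance to any product state. The quantity to be estimated is thus at most $6\eps_2$, and we conclude by taking $T=\lceil(n/\delta)^{1/3}\rceil$.
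\end{proof}

\subsection{Gibbs states}

From now on, $c$ denotes constants depending only on $q$, $\kappa$ and $D$. We may assume that $A$ and $C$ are nonempty, so that $|\partial A|\geq1$. For $r\geq1$, we will need the inner layer
\begin{equation*}
	A_{(r)}=\{x\in A:\dist(x,A^c)\leq r\}.
\end{equation*}
Its sites are within distance $r$ of $\partial A$, and $|\partial(A^c)|\leq\kappa\,|\partial A|$. Hence, by Proposition~\ref{prop:markov},
\begin{equation}\label{eq:inner}
	|A_{(r)}|\leq\kappa\,|\partial A|\,r^D,\qquad\delta_r:=I(A\setminus A_{(r)}:A^c\,|\,A_{(r)})\leq\kappa\,\xi_0\,|\partial A|\,e^{-r/\xi_0}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:screening}]
Assume first that $R\geq5$, and let $a=\lfloor(R-1)/4\rfloor$. Define $X_0=A$,
\begin{equation*}
	X_i=\{x:(i-1)\,a<\dist(x,A)\leq i\,a\}\qquad\text{for }i=1,\dots,4,
\end{equation*}
and let $X_5$ be the rest of $\Lambda$. Then $X_1,\dots,X_4\subset B$ and $C\subset X_5$. The two sides of $X_i$ are at distance at least $a+1\geq R/4$. The set $B\cup\partial A$ has at most $\kappa\,|\partial A|\,R^D$ sites, and it contains the boundary of $X_0\dots X_{i-1}$. By Proposition~\ref{prop:markov}, the hypotheses of Proposition~\ref{prop:chain} hold with
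\begin{equation*}
	n\leq c\,|\partial A|\,R^D\qquad\text{and}\qquad\delta=\kappa\,\xi_0\,|\partial A|\,R^De^{-R/(4\xi_0)}.
\end{equation*}
We obtain a measurement on $B$ for which the left-hand side $\eps$ of~\eqref{eq:screening} satisfies
\begin{equation}\label{eq:eps}
	\eps\leq c\,\xi_0\,|\partial A|\,R^De^{-R/(288\,\xi_0)}\leq c\,\xi_0^{D+1}\,|\partial A|\,e^{-R/(576\,\xi_0)}.
\end{equation}
If $R\leq4$, the same bound holds for the trivial measurement, since $\eps\leq2$. This proves~\eqref{eq:screening} for $c_*$ large enough.

To prove~\eqref{eq:screening_entropy}, notice that the pair $CY$ is obtained from $A^c$ by a channel. By the chain rule and data processing,
\begin{equation*}
	I(A:C|Y)=I(A_{(R)}:C|Y)+I(A\setminus A_{(R)}:C\,|\,A_{(R)}Y)\leq I(A_{(R)}:C|Y)+\delta_R.
\end{equation*}
The state of $A_{(R)}CY$ is within $\eps$ of a state which has the same marginal on $A_{(R)}Y$ and is a product conditionally on $Y$. By Proposition~\ref{prop:continuity} and~\eqref{eq:inner},
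\begin{equation*}
	I(A:C|Y)\leq c\,|\partial A|\,R^D\eps^{1/4}+\delta_R\leq c\,\xi_0^{2D+1}\,|\partial A|^2\,e^{-R/(c\,\xi_0)},
\end{equation*}
which gives the result after increasing $c_*$.
\end{proof}

\section{Proofs of the applications}

\subsection{Entanglement of two regions}

\begin{proof}[Proof of Theorem~\ref{thm:clustering}]
By symmetry, we may assume that $s=|\partial A|$. Apply Theorem~\ref{thm:screening} to $A$ and discard the exterior sites which are not in $C$. Since $\rho_{AC}=\sum_yp_y\,\rho^y_{AC}$, this state is within $\eps$ of the separable state $\sum_yp_y\,\rho^y_A\otimes\rho^y_C$, where $\eps$ satisfies~\eqref{eq:eps}. This proves~\eqref{eq:sep}.

A direct use of Proposition~\ref{prop:continuity} would now bring in the volume of $A$. To avoid it, we add the layers of $A$ progressively. Let $E(r)=E_F(\rho_{A_{(r)}C})$. The state $\rho_{A_{(R)}C}$ is within $\eps$ of $\Sep$, so
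\begin{equation*}
	E(R)\leq c\,|\partial A|\,R^D\eps^{1/4}.
\end{equation*}
By Proposition~\ref{prop:recovery} followed by a partial trace, a channel acting on $A_{(r)}$ maps $\rho_{A_{(r)}C}$ to a state within $2\sqrt{\delta_r}$ of $\rho_{A_{(r+1)}C}$. Since $E_F$ decreases under local channels, Proposition~\ref{prop:continuity} and~\eqref{eq:inner} give
\begin{equation*}
	E(r+1)\leq E(r)+c\,|\partial A|\,r^D\delta_r^{1/8}.
\end{equation*}
For $r$ large enough, $A_{(r)}=A$. Summing over $r\geq R$, we obtain
\begin{equation*}
	E_F(\rho_{AC})\leq c\,|\partial A|\Big(R^D\eps^{1/4}+\sum_{r\geq R}r^D\delta_r^{1/8}\Big)\leq c\,\xi_0^{2D+1}\,|\partial A|^2\,e^{-R/(c\,\xi_0)}.
\end{equation*}
This is~\eqref{eq:formation}, after increasing $c_*$ a last time.
\end{proof}

\subsection{Separability of several regions}

\begin{proof}[Proof of Theorem~\ref{thm:multipartite}]
Let $B_i$ and $C_i$ be the shell and the exterior of $A_i$. The assumption on the distances implies that $A_j\cup B_j\subset C_i$ for all $j\neq i$. Let $\cM_i$ be the channel which measures $B_i$ and replaces it by the outcome $Y_i$. Let $\cP_i$ be the channel which discards $A_i$, reads the value $y_i$ of $Y_i$, and prepares $\rho^{y_i}_{A_i}$. Inequality~\eqref{eq:screening} says that
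\begin{equation*}
	\nrm{\cP_i\cM_i(\rho)-\cM_i(\rho)}_1\leq\eps_i:=K\,|\partial A_i|\,e^{-R/\xi}.
\end{equation*}
The channels $\cM_j$ with $j\neq i$ act on $C_i$, so they commute with $\cM_i$ and $\cP_i$. The state $\theta=\cM_1\cdots\cM_m(\rho)$ therefore satisfies $\nrm{\cP_i(\theta)-\theta}_1\leq\eps_i$ for every $i$. By the triangle inequality and contractivity,
\begin{equation*}
	\nrm{\cP_1\cdots\cP_m(\theta)-\theta}_1\leq\sum_{i=1}^m\eps_i.
\end{equation*}
The marginal of $\theta$ on $A_1\dots A_m$ is $\rho_{A_1\dots A_m}$, and that of $\cP_1\cdots\cP_m(\theta)$ is the separable state in the statement.
\end{proof}

\end{document}
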